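# Darboux integrable systems of hydrodynamic type: diagonalizability and classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agafonov proved that a Darboux integrable *diagonal* system of hydrodynamic type is semi-Hamiltonian, and characterized such systems by the termination of Laplace sequences. We remove the diagonality hypothesis: every strictly hyperbolic Darboux integrable system is diagonalizable. We then find all such systems near generic points, for any number of components and any orders of the integrals. Their speeds are ratios of Wronskians of $n$ curves. We also prove that Darboux integrability is invariant under reciprocal transformations and determine the reciprocal equivalence classes.

## 1. Introduction

### 1.1. Setting

Everything is smooth and local. Consider a system
$$u_t=A(u)u_x,\qquad u\in U\subset\mathbb R^n,\quad n\ge2. \tag{1}$$
We assume strict hyperbolicity: $A$ has distinct real eigenvalues $\lambda^1,\dots,\lambda^n$. Let $X_i$ be a frame of eigenvectors and $\omega^i$ the dual coframe.

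A *jet function* is a function of $x,t$ and finitely many of $u,u_x,u_{xx},\dots$, defined on an open set. Let $D=D_x$ and $D_t$ be the total derivatives on (1), and put $Y_i=D_t-\lambda^iD$. An *$i$-integral* is a jet function $I$ with $Y_iI=0$. It is *autonomous* if it does not depend explicitly on $x,t$.

The system is *Darboux integrable* if, for each $i$ and each $u$ in a dense subset of $U$, there are two $i$-integrals with independent differentials at some jet over $u$. Their orders are unrestricted. For a diagonal system
$$u^i_t=\lambda^i(u)u^i_x, \tag{2}$$
the function $u^i$ is an $i$-integral, and this is the notion studied in [1].

For (2), write $\partial_i=\partial/\partial u^i$ and $a_{ij}=\partial_j\lambda^i/(\lambda^j-\lambda^i)$. The system is *semi-Hamiltonian* if
$$\partial_ka_{ij}=a_{ij}a_{jk}+a_{ik}a_{kj}-a_{ij}a_{ik}\qquad(i,j,k\text{ distinct}). \tag{3}$$
These are the compatibility conditions of the system for commuting flows,
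$$\partial_j\mu^i=a_{ij}(\mu^j-\mu^i),\qquad j\ne i. \tag{4}$$

A statement holds *generically* if it holds near each point of a dense open subset of $U$. In proving such a statement we may shrink open sets freely.

For a Darboux integrable system (2), let $\rho_i$ be the least order of an $i$-integral functionally independent of $u^i$. Let $s_i$ be the least order of an autonomous one; it is generically finite by Lemma 3. Both are upper semicontinuous in $u$, hence generically constant. We work where they are constant.

### 1.2. Previous results

Agafonov [1] proved three results for diagonal systems:

- Darboux integrability implies (3).
- It is equivalent to Darboux integrability of (4).
- It is equivalent to termination of the Laplace sequences of (4).

He also showed, by Riquier theory, that generic systems with first-order integrals depend on $n(n+1)$ functions of one variable. He left open the existence of non-diagonalizable Darboux integrable systems [1, §9.2]. He also left open Darboux integrability up to reciprocal transformations [1, §9.1], for which a first-order criterion is given in [2].

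Explicit descriptions were known in special cases. For $n=2$, system (4) reduces to one linear hyperbolic equation, and Darboux's determinant formula describes the equations with finite Laplace sequence ([6], see also [11]). Ferapontov [8] described the linearly degenerate semi-Hamiltonian systems for all $n$. Families of solutions of (3) were constructed by Liu and Mañas [9], using multi-Wronskians, and by Vassiliou [13].

Bolsinov, Konyaev and Matveev [5] recently derived diagonalizability from a different hypothesis, the existence of $n$ pointwise independent mutual symmetries of hydrodynamic type. We assume no such symmetries.

### 1.3. New results

**Theorem A.** *Let (1) be strictly hyperbolic.*

*(a) Suppose that one $i$-integral, of any order, has a nonzero partial derivative with respect to one of $u,u_x,u_{xx},\dots$ at a jet over $u_0$. Then $\omega^i\wedge d\omega^i=0$ near $u_0$.*

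*(b) If (1) is Darboux integrable, then near every point it is diagonalizable and semi-Hamiltonian.*

So the criteria of [1] cover all strictly hyperbolic Darboux integrable systems. Strict hyperbolicity cannot be dropped (§2.5).

To state the classification, fix integers $r_1,\dots,r_n\ge1$ and a vector space $V$ of dimension $N=\sum r_i$. Take curves $\gamma_i(u^i)$ in $V$ with
$$W=\det\big(\gamma_1,\gamma_1',\dots,\gamma_1^{(r_1-1)},\ \dots,\ \gamma_n,\gamma_n',\dots,\gamma_n^{(r_n-1)}\big)\ne0 .$$
We call these $N$ vectors the *frame*. Let $W_i[v]$ be the same determinant with $\gamma_i^{(r_i-1)}$ replaced by $v\in V$. Let $\mathcal T$ be the space of maps
$$\Phi(u)=\Phi_0+\sum_i\int\varphi_i(u^i)\gamma_i(u^i)\,du^i, \tag{5}$$
where $\Phi_0\in V$ and the functions $\varphi_i$ are arbitrary.

A *model of type $r$* consists of such curves and two maps $F,G\in\mathcal T$ for which the functions
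$$\lambda^i=\frac{W_i[G]}{W_i[F]} \tag{6}$$
are defined and pairwise distinct. It determines a system (2). The model is *autonomous* if $F,G$ are constant vectors. Two models are *equivalent* if they differ by a linear isomorphism of $V$ and nowhere zero rescalings $\gamma_i\mapsto\kappa_i(u^i)\gamma_i$. These operations do not change (6).

**Theorem B.**

*(a) A strictly hyperbolic system (1) is Darboux integrable if and only if generically, in suitable coordinates, it is given by a model. One can choose a model of type $r_i=\max(\rho_i,1)$, or an autonomous model of type $s=(s_1,\dots,s_n)$.*

*(b) For any model, the solutions of (4) are exactly $\mu^i=W_i[\Phi]/W_i[F]$ with $\Phi\in\mathcal T$. Every solution of (2) with all $u^i_x\neq0$ is locally given by*
$$W_i[\Phi-xF-tG]=0,\qquad i=1,\dots,n.$$

*(c) For any model, generically $\rho_i=r_i-d_i$. Here $d_i$ is the codimension in $V$ of the linear span of the germs of the curves $\gamma_j$, $j\ne i$.*

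*(d) In given coordinates $u^i$, the autonomous model of type $s$ is unique up to equivalence. So is the model of type $\rho$, if all $\rho_i\ge1$.*

It follows that systems with any prescribed positive orders $\rho_1,\dots,\rho_n$ exist, and that they are parametrized by $n(1+\sum\rho_i)$ functions of one variable (§4.4). For $\rho_i=1$ this is Agafonov's count.

Call the autonomous model of type $s$ *canonical*. The *reduced curves* of an autonomous model are the images $\bar\gamma_i$ of the $\gamma_i$ in $\bar V=V/\langle F,G\rangle$. *Passing to a commuting flow* means replacing $\lambda$ by a solution of (4) with distinct components.

**Theorem C.**

*(a) Reciprocal transformations preserve Darboux integrability. Generically they preserve each $s_i$ and change each $\rho_i$ by at most $2$.*

*(b) Generically, two Darboux integrable systems (2) are related by a reciprocal transformation if and only if their canonical models have the same type and the same reduced curves, up to a linear isomorphism and rescalings.*

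*(c) A strictly hyperbolic system is Darboux integrable if and only if generically, in suitable coordinates, it is obtained from a system (2) with constant speeds by finitely many reciprocal transformations and passages to commuting flows.*

It is stated in [1, §§7, 9.1] that reciprocal transformations do not preserve Darboux integrability. The argument there concerns integrals of a fixed order. Part (a) shows that only the order can change.

Two results of [1] enter our arguments: condition (3) for diagonal systems, and the correspondence between integrals of (2) and of (4). We give short proofs of both, in §2.4 and Lemma 2. Linearizing characteristic integrals is a standard device for scalar equations [3, 14], and formal diagonalization is standard in the symmetry approach [10].

## 2. Proof of Theorem A

Fix $i$, and put $\delta_a=\lambda^a-\lambda^i$ and $C^a_{bc}=d\omega^a(X_b,X_c)$.

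### 2.1. Linearization

Let $p^a=\omega^a(u_x)$ and $p^a_m=D^mp^a$. Then $x,t,u,p^a_m$ are coordinates on jets. Give $p^a_m$ weight $m+1$. Let $\mathcal P_w$ be the space of polynomials in the $p^a_m$ that are homogeneous of weight $w$, with coefficients depending on $u$.

For a variation $u(x,t,\sigma)$, put $v^a=\omega^a(u_\sigma)$. Then
$$v^a_t=\partial_\sigma(\lambda^ap^a)+d\omega^a(u_t,u_\sigma),\qquad v^a_x=\partial_\sigma p^a+d\omega^a(u_x,u_\sigma).$$
With $\Lambda=\operatorname{diag}(\lambda^a)$, the linearization of (1) is therefore
$$v_t=\Lambda v_x+Mv,\qquad M^a_c=p^aX_c\lambda^a+\sum_b(\lambda^b-\lambda^a)C^a_{bc}\,p^b\in\mathcal P_1. \tag{7}$$
The vector $v=p$ satisfies (7). Hence $D$ and $D_t$ map $\mathcal P_w$ to $\mathcal P_{w+1}$, and
$$Y_i\big(f(u)p^a_m\big)=\delta_af\,p^a_{m+1}+(\text{terms of degree}\ge2\text{ in the }p\text{'s}). \tag{8}$$

We use formal pseudodifferential operators with jet functions as coefficients. They multiply by the rule $D^k\circ f=\sum_{l\ge0}\binom kl D^l(f)D^{k-l}$. For a row $Z=(Z_1,\dots,Z_n)$ of such operators, set
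$$\mathcal L(Z)=Z_t+Z\circ(\Lambda D+M)-\lambda^iD\circ Z,$$
where $Z_t$ means that $D_t$ is applied to the coefficients. If $Z$ is differential, then $Y_i(Zv)=\mathcal L(Z)v$ by (7).

Write $Z_a=\sum_mZ_{a,m}D^{-m}$. The coefficient of $D^{-m}$ in $\mathcal L(Z)_j$ is
$$\delta_jZ_{j,m+1}+Y_iZ_{j,m}+\sum_{l\ge1}\binom{l-m-1}{l}Z_{j,m+1-l}D^l(\lambda^j)+\sum_a\sum_{l\ge0}\binom{l-m}{l}Z_{a,m-l}D^l(M^a_j). \tag{9}$$

Let $I$ be an $i$-integral with $dI\ne0$. If $DI$ vanished on an open set, then $I$ would locally be a function of $t$, and $Y_iI=0$ would make it constant. So we may assume $DI\ne0$.

Let $I'$ be the row of differential operators defined by $\partial_\sigma I=I'v$. Put $\nu=(X_1\lambda^i,\dots,X_n\lambda^i)$ and $\lambda^i_x=D(\lambda^i)$. Linearizing $Y_iI=0$, and differentiating it in $x$, gives
$$Y_i(I'v)=(DI)\,\nu v,\qquad Y_i(DI)=\lambda^i_x\,DI.$$
Thus $\ell=\ell_I:=(DI)^{-1}I'$ satisfies
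$$\mathcal L(\ell)+\lambda^i_x\ell=\epsilon\nu \tag{10}$$
with $\epsilon=1$.

If $I,J$ are independent integrals, then $\ell=\ell_I-\ell_J$ satisfies (10) with $\epsilon=0$. This row is nonzero. Indeed, $dI/DI$ and $dJ/DJ$ agree on $D$ and $Y_i$, and $\ell_I=\ell_J$ would make them agree on all vertical vectors too.

### 2.2. The formal solutions of (10)

**Lemma 1.** *There is a row $T$ with $T_i=1$ and $T_j=\sum_{m\ge1}T_{j,m}D^{-m}$ for $j\ne i$, where $T_{j,m}\in\mathcal P_m$, such that*
$$\mathcal L(T)=RT,\qquad R=\sum_aT_a\circ M^a_i. \tag{11}$$
*Every solution of (10) has the form $\ell=PT+S$, where $P=\ell_i$, $S_i=0$, and $S_j=\sum_{m\ge1}S_{j,m}D^{-m}$ with $S_{j,m}\in\mathcal P_{m-1}$. If $\epsilon=0$, then $S=0$.*

*Proof.* The $i$-th component of (11) is an identity. For $j\ne i$, the coefficient of $D^0$ gives
$$\delta_jT_{j,1}=-M^i_j .$$
By (9), the coefficient of $D^{-m}$, $m\ge1$, expresses $\delta_jT_{j,m+1}$ through the $T_{a,l}$ with $l\le m$, as an element of $\mathcal P_{m+1}$. Since $\delta_j\ne0$, this defines $T$.

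For any scalar operator $P$,
$$\mathcal L(PT)=P\mathcal L(T)+(P_t+[P,\lambda^iD])T.$$
Hence $\mathcal L(PT)+\lambda^i_xPT=QT$ for some scalar operator $Q$.

Take $P=\ell_i$ and $S=\ell-PT$. Then $S_i=0$ and $\mathcal L(S)+\lambda^i_xS=\epsilon\nu-QT$. The $i$-th component gives $Q=\epsilon\nu_i-\sum_aS_a\circ M^a_i$. Therefore, for $j\neq i$,
$$\mathcal L(S)_j+\lambda^i_xS_j-\Big(\sum_aS_a\circ M^a_i\Big)T_j=\epsilon(\nu_j-\nu_iT_j).$$
On the left, the coefficient of $D^{-m}$ is $\delta_jS_{j,m+1}$ plus terms linear in the $S_{a,l}$, $l\le m$, and their derivatives. On the right, it is zero for $m<0$ and lies in $\epsilon\mathcal P_m$ for $m\ge0$. Induction on $m$, starting from the leading coefficients of $S$, gives all the claims. ∎

Now let $\ell\ne0$ be a *differential* solution of (10). Then $P\ne0$, since otherwise $\ell=S$ would have negative order. After shrinking, $P=\sum_{a=0}^re_aD^a$ with $e_r\ne0$. The row $\ell$ contains no negative powers of $D$, so
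$$\sum_{a=0}^r\sum_{l=0}^a\binom al e_a\,D^l(T_{j,m+a-l})+S_{j,m}=0\qquad(j\ne i,\ m\ge1). \tag{12}$$
We take $m\geq2$ so large that no $e_a$ depends on a variable $p^b_l$ with $l\ge m-2$.

For $n=2$, Theorem A is trivial. Otherwise fix $j,k$ with $i,j,k$ distinct, and put $z=-\delta_k/\delta_j$. Strict hyperbolicity gives
$$z\ne0,\qquad 1+z\ne0 .$$

### 2.3. Proof of (a)

The hypothesis says that $I'\neq0$ on a neighbourhood of the given jet. Take $\ell=\ell_I$.

Let $\tau_m(u)$ be the coefficient of $p^k_{m-1}$ in $T_{j,m}$. By weight, no other monomial of $T_{j,m}$ contains this variable. From (7) and $\delta_jT_{j,1}=-M^i_j$ we get $\tau_1=zC^i_{kj}$.

For $Z=T$ and $m\ge1$, both sums in (9) have degree at least two in the $p$'s. So do all coefficients of $RT_j$. Hence (8) and (11) give $\delta_j\tau_{m+1}+\delta_k\tau_m=0$, and so
$$\tau_m=z^mC^i_{kj}.$$

Differentiate (12) with respect to $p^k_{m+r-1}$. This variable has weight $m+r$, so it occurs only in the terms with $a=r$. We obtain
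$$0=e_r\sum_{l=0}^r\binom rl\tau_{m+r-l}=e_r\,z^m(1+z)^r\,C^i_{kj}.$$
Thus $C^i_{kj}=0$ on a dense subset of the neighbourhood, and by continuity on all of it. This holds for all $j,k\ne i$, which means $\omega^i\wedge d\omega^i=0$. ∎

### 2.4. Proof of (b)

At a jet where $I'=0$, the differential $dI$ is a multiple of $dx+\lambda^idt$. So at least one of two independent integrals satisfies the hypothesis of (a). By continuity, $\omega^i\wedge d\omega^i=0$ on $U$ for all $i$. The Frobenius theorem then gives coordinates in which the system has the form (2).

To prove (3), take $\omega^a=du^a$. Then $M^a_c=p^a\partial_c\lambda^a$ and $T_{j,1}=-a_{ij}p^i$. Use $\ell=\ell_I-\ell_J$, for which $S=0$.

Let $\mathfrak p$ be the ideal generated by $p^i,p^i_1,\dots$ in the ring of polynomials in the $p$'s. It is stable under $D$ and $D_t$. By induction all $T_{j,m}$ lie in $\mathfrak p$, and the coefficients of $RT_j$ lie in $\mathfrak p^2$. By (8) and $\delta_i=0$, the polynomial $T_{j,m}$ has no linear term for $m\ge2$.

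For $m\ge2$, let $\tau_m$ now denote the coefficient of $p^ip^k_{m-2}$ in $T_{j,m}$. Set
$$\tau_1=-(\partial_ka_{ij}+a_{ij}a_{ik}).$$
Then for every $m\ge1$ the coefficient of $p^ip^k_{m-1}$ in $Y_iT_{j,m}$ is $\delta_k\tau_m$. For $m\ge2$ this follows from (8). For $m=1$ it follows from $Y_ip^i=\lambda^i_xp^i$.

In the two sums of (9), only the terms containing some $T_{a,1}$ have a quadratic part. Their contribution to the coefficient of $p^ip^k_{m-1}$ is
$$(-1)^m(a_{ik}\partial_j\lambda^k-a_{ij}\partial_k\lambda^j)=(-1)^m(\delta_j-\delta_k)\,b,\qquad b:=a_{ik}a_{kj}+a_{ij}a_{jk}.$$
Therefore $\delta_j\tau_{m+1}+\delta_k\tau_m+(-1)^m(\delta_j-\delta_k)b=0$. The solution is
$$\tau_m=(-1)^mb+z^{m-1}(\tau_1+b).$$

Differentiating (12) with respect to $p^k_{m+r-2}$ gives $e_rp^i\sum_l\binom rl\tau_{m+r-l}=0$. Adding these equations for $m$ and $m+1$ yields
$$z^{m-1}(1+z)^{r+1}(\tau_1+b)=0.$$
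So $\tau_1+b=0$, which is (3). ∎

### 2.5. Two examples

Agafonov [1, §9.2] asks whether the system
$$(u_1)_t=\tfrac12(u_1u_2+u_1u_3-u_2u_3)_x\qquad\text{(and cyclic permutations)}$$
has integrals of higher order. Its speeds are $u_1,u_2,u_3$, and one can take
$$\omega^1=(u_3-u_2)du_1+(u_3-u_1)du_2+(u_1-u_2)du_3 .$$
Then $\omega^1\wedge d\omega^1=2(u_2-u_3)\,du_1\wedge du_2\wedge du_3$, which is nonzero where the speeds are distinct. By Theorem A(a), every $1$-integral is a function $I(x,t)$. The equation $I_t=u_1I_x$ then makes it constant. By symmetry, *this system has no nonconstant integrals of any order in any family.*

Next consider
$$u_t=u_x,\qquad v_t=v_x,\qquad w_t=uv_x .$$
Its matrix is diagonalizable at each point, with speeds $1,1,0$. The double family has the integrals $x+t,u,v$. The simple family has the integrals $x$ and $w_x-uv_x$. But the eigenform $dw-u\,dv$ of the simple family is a contact form, so there are no diagonal coordinates. Thus Theorem A needs strict hyperbolicity.

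## 3. Reduction to linear integrals

Let (2) be semi-Hamiltonian. The *$i$-th axis* is the $u^i$-coordinate line through a base point $u_0$. We use two classical facts.

**(F1)** (Darboux [7]; see [4, 12].) System (4) has a unique germ of solution with each $\mu^i$ arbitrarily prescribed on the $i$-th axis. Likewise, a conservation law $f\,dx+g\,dt$, that is, a solution of $\partial_ig=\lambda^i\partial_if$, is determined by $f(u_0)$, $g(u_0)$ and the restriction of each $\partial_if$ to the $i$-th axis.

**(F2)** (Tsarev [12].) The solutions of (2) with all $u^a_x\ne0$ are locally those defined by $\mu^a(u)=x+\lambda^a(u)t$, where $\mu$ solves (4) and $\partial_a\mu^a-t\,\partial_a\lambda^a\neq0$. On such a solution,
$$p^a=u^a_x=(\partial_a\mu^a-t\,\partial_a\lambda^a)^{-1}.$$

Write $\mu^a_m$ for $\partial_a^m\mu^a$. By (F1), $u$ and the $\mu^a_m$ are free coordinates on the jets of solutions of (4). Let $\mathcal D_j$ be the total derivative with respect to $u^j$ on these jets. For $j\ne i$, equation (4) shows that
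$$\mathcal D_j\mu^i_m=\mathcal D_i^m\big(a_{ij}(\mu^j_0-\mu^i_0)\big)=-a_{ij}\mu^i_m+\big(\text{a linear combination of }\mu^j_0,\mu^i_0,\dots,\mu^i_{m-1}\big), \tag{13}$$
with coefficients depending only on $u$.

Differentiating the formula for $p^a$ repeatedly gives, for $m\ge2$,
$$D^mu^a=-(p^a)^{m+1}\mu^a_m+\big(\text{a function of }x,t,u\text{ and the }\mu^b_l\text{ with }l<m\big).$$
So $x,t,u$ and the $\mu^a_l$ with $1\le l\le m$ are coordinates on the $m$-jets of (2) with all $p^a\ne0$. On these jets we set $\mu^a_0=x+\lambda^at$. A translation of $(x,t)$ by $(c_1,c_2)$ replaces $\mu$ by $\mu+c_1+c_2\lambda$.

**Lemma 2** (cf. [1, §6]). *In these coordinates, the $i$-integrals are locally exactly the functions $I(u,\mu^i_0,\dots,\mu^i_r)$ with $\mathcal D_jI=0$ for all $j\ne i$.*

*Proof.* Use $\mu^i_0$ as a coordinate in place of $x$. By the chain rule,
$$Y_iI=I_t+\sum_{j\ne i}\delta_jp^j\,\mathcal D_jI,$$
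evaluated at $\mu^j_0=\mu^i_0+\delta_jt$. So the stated functions are integrals.

Conversely, let $Y_iI=0$. Suppose that $I$ depends on $\mu^j_m$ for some $j\ne i$ and $m\ge1$, and take $m$ maximal for this $j$. Then $\mu^j_{m+1}$ occurs in $Y_iI$ with the nonzero coefficient $\delta_jp^j\,\partial I/\partial\mu^j_m$, a contradiction. Hence $I=I(t,u,\mu^i_0,\dots,\mu^i_r)$.

Now $\mu^j_1$ enters $Y_iI$ only through $p^j$. Therefore $I_t=0$, and $\mathcal D_jI=0$ at $\mu^j_0=\mu^i_0+\delta_jt$. By (13), $\mathcal D_jI$ is affine in $\mu^j_0$. Since $t$ ranges over an interval, $\mathcal D_jI$ vanishes identically. ∎

A *linear $i$-integral* is an operator $L=\sum_{m\le r}c_m(u)\partial_i^m$ such that $L\mu^i$ depends only on $u^i$ for every solution of (4). It *has order $r$* if $c_r$ vanishes nowhere. By Lemma 2 it then gives the $i$-integral $\sum c_m\mu^i_m$, which has order $r$ and is functionally independent of $u^i$. This integral is autonomous exactly when $L1=L\lambda^i=0$.

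**Lemma 3.** *For a Darboux integrable system (2), the following hold generically.*

*(a) There is a linear $i$-integral $L_i$ of order $\rho_i$. Every linear $i$-integral is uniquely of the form $\sum_mb_m(u^i)\,\partial_i^m\circ L_i$.*

*(b) $\max(\rho_i,1)\le s_i\le\rho_i+2$. There is an autonomous linear $i$-integral of order $s_i$, unique up to a factor depending on $u^i$.*

*Proof.* Let $I$ be an integral as in Lemma 2, functionally independent of $u^i$. It must depend on some $\mu^i_m$. After shrinking, $\partial I/\partial\mu^i_r\ne0$ for the highest such index $r$.

By (F1), choose a solution $\mu$ whose jet lies in the domain of $I$. For any solution $\tilde\mu$, differentiate $\partial_j\big(I[\mu+\sigma\tilde\mu]\big)=0$ at $\sigma=0$. This shows that
$$L=\sum_m\frac{\partial I}{\partial\mu^i_m}[\mu]\;\partial_i^m$$
is a linear integral of order $r$. If $I$ is autonomous, then $L1=L\lambda^i=0$. So the least orders are attained by linear integrals.

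By (13), the top coefficient $c$ of any linear integral satisfies $\partial_jc=a_{ij}c$ for $j\ne i$. The ratio of two top coefficients therefore depends only on $u^i$. Successive subtraction and minimality of the order prove (a), and also the uniqueness in (b).

Finally, $L_i1$ and $L_i\lambda^i$ are two functions of $u^i$. Generically they are annihilated by a monic ordinary differential operator $B$ in $u^i$ of order at most two. Then $BL_i$ is autonomous, so $s_i\le\rho_i+2$. The bound $s_i\ge\rho_i$ is clear, and $L1=0$ excludes order zero. ∎

## 4. Proof of Theorem B

We use the following elementary observation twice. Let $h$ be a covector and $\gamma$ a vector, both depending on one variable, and put $e_{m,l}=h^{(m)}(\gamma^{(l)})$. Then $e_{m,l}'=e_{m+1,l}+e_{m,l+1}$. Induction on $m+l$ gives:

**(L)** If $e_{0,l}=0$ for all $l<r-1$, or if $e_{m,0}=0$ for all $m<r-1$, then $e_{m,l}=0$ for $m+l<r-1$, and $e_{m,r-1-m}=(-1)^me_{0,r-1}$.

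### 4.1. Models are Darboux integrable

Given a model, define $h_i(u)\in V^*$ by $h_i(v)=W_i[v]/W$. This covector equals $1$ on $\gamma_i^{(r_i-1)}$ and vanishes on the rest of the frame. Differentiating these conditions gives
$$\partial_jh_i=\beta_{ij}h_j,\qquad\beta_{ij}=-h_i\big(\gamma_j^{(r_j)}\big),\qquad j\ne i. \tag{14}$$

Let $E_i(u)\subset V^*$ be the annihilator of the frame vectors $\gamma_j^{(m)}$ with $j\ne i$. It has dimension $r_i$ and does not depend on $u^i$. So it contains every $\partial_i^mh_i$. By (L), those with $m<r_i$ form a basis of $E_i$. Hence there is a monic operator $K_i$ in $\partial_i$, of order $r_i$, with $K_ih_i=0$. Also $V^*=\bigoplus_iE_i$.

For $\Phi$ as in (5), property (L) gives
$$\partial_i^m\big(h_i(\Phi)\big)=(\partial_i^mh_i)(\Phi)\quad(m<r_i),\qquad K_i\big(h_i(\Phi)\big)=(-1)^{r_i-1}\varphi_i(u^i). \tag{15}$$

Put $\mu^i=h_i(\Phi)/h_i(F)$. Since $h_i(\gamma_j)=0$ for $j\neq i$, equation (14) implies
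$$\partial_j\mu^i=\beta_{ij}\frac{h_j(F)}{h_i(F)}(\mu^j-\mu^i).$$
Taking $\Phi=G$ shows that the coefficient here is $a_{ij}$. So $\mu$ solves (4).

The restriction of each $\mu^i$ to the $i$-th axis can be prescribed arbitrarily, and these restrictions determine $\Phi$. Indeed, the first equations in (15) determine $\Phi(u_0)$, and the second determine the $\varphi_i$. The resulting $\mu^i$ has the prescribed restriction, by uniqueness for ordinary differential equations.

In particular, (4) has solutions with arbitrary values at any point, so its compatibility conditions (3) hold. By (F1), $\Phi\mapsto\mu$ is a bijection from $\mathcal T$ onto the solutions of (4). Together with (F2), this proves B(b).

By (15), the map $\mu^i\mapsto\varphi_i$ is a linear integral of order $r_i$. We call it *the $i$-th integral of the model*. Hence the system is Darboux integrable. If the model is autonomous, so are its integrals.

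### 4.2. Construction of a model

**Proposition 4.** *Suppose that a semi-Hamiltonian system has linear integrals $L_i$ of orders $r_i\ge1$ near $u_0$. Then near $u_0$ it has a model of type $r$ whose integrals are the $L_i$. If all $L_i$ are autonomous, so is the model.*

*Proof.* Let $V$ be the space of germs of solutions of (4) with $L_i\mu^i=0$ for all $i$. Since $L_i\mu^i$ depends only on $u^i$, it suffices to impose this equation on the $i$-th axis. By (F1), $\dim V=N$, and the numbers $\partial_i^m\mu^i(u_0)$, $m<r_i$, are coordinates on $V$.

Define $g_i(u)\in V^*$ by $g_i(u)(v)=v^i(u)$. The $g_i$ satisfy (4) and $L_ig_i=0$. For $u$ near $u_0$, the covectors $\partial_i^mg_i$ with $m<r_i$ form a basis of $V^*$.

For any solution $\mu$ of (4), define $\Phi_\mu(u)\in V$ by
$$(\partial_i^mg_i)(\Phi_\mu)=\partial_i^m\mu^i\qquad(1\le i\le n,\ m<r_i). \tag{16}$$
Differentiation gives
$$(\partial_i^mg_i)(\partial_j\Phi_\mu)=\partial_j\partial_i^m\mu^i-(\partial_j\partial_i^mg_i)(\Phi_\mu).$$
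If $j\ne i$, the right side vanishes by (13) and (16). It also vanishes if $j=i$ and $m<r_i-1$. If $j=i$ and $m=r_i-1$, it equals $c_i^{-1}L_i\mu^i$, where $c_i$ is the top coefficient of $L_i$. Thus
$$\partial_j\Phi_\mu=(L_j\mu^j)\,\gamma_j, \tag{17}$$
where $c_j\gamma_j$ is the vector of the dual basis that corresponds to $\partial_j^{r_j-1}g_j$.

By (F1), there is a solution with $L_j\mu^j=1$ and $L_k\mu^k=0$ for $k\ne j$. For this solution $d\Phi_\mu=\gamma_j\,du^j$. Hence $\gamma_j$ depends only on $u^j$.

It remains to check that these curves give a frame. By (L), $(\partial_j^mg_j)(\gamma_j^{(l)})$ is zero for $m+l<r_j-1$ and equals $\pm c_j^{-1}$ for $m+l=r_j-1$.

For $i\ne j$ we have $g_i(\gamma_j)=0$. If $g_i(\gamma_j^{(l)})=0$ and $l<r_j-1$, differentiation in $u^j$ gives
$$g_i\big(\gamma_j^{(l+1)}\big)=-a_{ij}(g_j-g_i)\big(\gamma_j^{(l)}\big)=0 .$$
So $g_i(\gamma_j^{(l)})=0$ for all $l<r_j$. Differentiating in $u^i$ gives $(\partial_i^mg_i)(\gamma_j^{(l)})=0$ as well.

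The matrix pairing the $\partial_i^mg_i$ with the $\gamma_j^{(l)}$ is therefore block diagonal, with invertible anti-triangular blocks. Hence $W\ne0$ and $g_i=\pm c_i^{-1}h_i$.

Let $F=\Phi_{(1,\dots,1)}$ and $G=\Phi_\lambda$. They belong to $\mathcal T$ by (17). By (16),
$$\frac{h_i(\Phi_\mu)}{h_i(F)}=\frac{g_i(\Phi_\mu)}{g_i(F)}=\mu^i .$$
For $\mu=\lambda$ this is (6). The remaining claims follow from (17). ∎

Theorem A, Lemma 3, Proposition 4 and §4.1 together prove B(a). When $\rho_i=0$, use $\partial_i\circ L_i$ to obtain an integral of order one.

### 4.3. Orders and uniqueness

*Proof of B(c).* Generically, the spans of the curves do not change when their domains are shrunk. We work on such a coordinate box.

By (15), the expressions $\sum_{m<r_i}c_m(u)\partial_i^m\mu^i$ correspond bijectively to the expressions $\alpha(\Phi)$ with $\alpha(u)\in E_i(u)$. For $j\ne i$ we have $\partial_j(\alpha(\Phi))=(\partial_j\alpha)(\Phi)$, and the value of $\Phi$ at a point is arbitrary. So $\alpha(\Phi)$ is a linear integral exactly when $\alpha$ depends only on $u^i$.

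A covector $\alpha(u^i)$ lies in $E_i(u)$ for all $u$ exactly when it annihilates all the curves $\gamma_j$, $j\ne i$. These linear integrals therefore form a free module of rank $d_i$ over the functions of $u^i$. By Lemma 3(a), the same module has rank $r_i-\rho_i$. ∎

*Proof of B(d).* Take two models of the stated kind. By Lemma 3, their $i$-th integrals differ by a factor depending on $u^i$. After rescaling the curves, we may assume that the integrals coincide.

In each model, the constant maps $\Phi\in V$ correspond to the solutions of (4) annihilated by all these integrals. This identifies the two spaces $V$.

By (15), in either model the value $\Phi(u)$ attached to a solution $\mu$ is the unique solution in $V$ that has the same derivatives $\partial_i^m\mu^i$, $m<r_i$, at $u$. So both models attach the same map $\Phi$ to every $\mu$. In particular they have the same $F$ and $G$. Since $\partial_i\Phi=\varphi_i\gamma_i$, they also have the same curves. ∎

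### 4.4. All orders occur

Let $V^*$ be the space of polynomials in $\zeta$ of degree less than $N$. Let $\gamma_i(u^i)$ be evaluation at $u^i$, where the $u^i$ are distinct. Hermite interpolation gives $W\ne0$, and $h_i$ is proportional to
$$(\zeta-u^i)^{-1}\prod_j(\zeta-u^j)^{r_j}.$$
Let $F$ and $G$ extract the coefficients of $\zeta^{N-1}$ and $\zeta^{N-2}$. Then (6) gives the familiar speeds
$$\lambda^i=u^i-\sum_jr_ju^j .$$
Each curve spans $V$, so by B(c) the least orders are exactly $\rho_i=r_i$.

In general, by Theorem B, the systems with $\rho=r$ correspond to the equivalence classes of models of type $r$ in which any $n-1$ of the curves span $V$. Each curve, up to rescaling, contributes $N-1$ functions of one variable. The maps $F,G$ contribute $2n$ more. The total is $n(N+1)$.

## 5. Proof of Theorem C

By Theorem A it suffices to consider diagonal systems. A reciprocal transformation is given by two pointwise independent conservation laws
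$$d\hat x=f_1dx+g_1dt,\qquad d\hat t=f_2dx+g_2dt .$$
The new speeds are defined by requiring $d\hat x+\hat\lambda^id\hat t$ to be proportional to $dx+\lambda^idt$. They are assumed finite. The inverse transformation is also reciprocal.

### 5.1. Proof of (a)

The derivatives of $u$ with respect to $\hat x$ are autonomous jet functions of the same order, and conversely. On autonomous functions, $\hat Y_i$ is a nonzero multiple of $Y_i$, because both differentiate along the same characteristic direction.

So the two systems have the same autonomous integrals, with the same orders. By Lemma 3(b), a Darboux integrable system generically has, in each family, an autonomous integral functionally independent of $u^i$. The transformed system is therefore Darboux integrable, and $\hat s_i=s_i$. Both $\rho_i$ and $\hat\rho_i$ lie in $[s_i-2,s_i]$. ∎

### 5.2. Proof of (b)

Fix an autonomous model of type $r$. The vectors $F,G$ are independent, since the speeds are distinct. Given functions $\chi_j(u^j)$, define $\alpha_\chi(u)\in V^*$ by
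$$\alpha_\chi\big(\gamma_j^{(m)}\big)=\chi_j^{(m)}\qquad(1\le j\le n,\ m<r_j).$$

**Lemma 5.** *The conservation laws of the system are exactly the forms $\alpha_\chi(F)\,dx+\alpha_\chi(G)\,dt$.*

*Proof.* Differentiating the definition of $\alpha_\chi$ gives
$$\partial_j\alpha_\chi=\psi_jh_j,\qquad \psi_j=\chi_j^{(r_j)}-\alpha_\chi\big(\gamma_j^{(r_j)}\big).$$
Hence $\partial_j\alpha_\chi(G)=\lambda^j\partial_j\alpha_\chi(F)$, and the form is a conservation law.

Conversely, let $f\,dx+g\,dt$ be a conservation law. Choose the covector $\alpha_\chi(u_0)$ so that it takes the values $f(u_0),g(u_0)$ on $F,G$. This fixes the initial values $\chi_j^{(m)}(u_0^j)$ for $m<r_j$.

On the $j$-th axis, the condition $\psi_j=\partial_jf/h_j(F)$ is a monic linear ordinary differential equation of order $r_j$ for $\chi_j$. The other $\chi_k$ enter it only through their initial values. Solve these $n$ equations. By (F1), the resulting conservation law is the given one. ∎

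**Proposition 6.** *The reciprocal transforms of the system are exactly the systems that have an autonomous model of the same type with the same reduced curves.*

*Proof.* For two families of functions $\chi^1,\chi^2$, put
$$\hat V=\bar V\oplus\mathbb R^2,\qquad\hat\gamma_j=(\bar\gamma_j,\chi^1_j,\chi^2_j),$$
and let $\hat F,\hat G$ be the standard basis of $\mathbb R^2$. Every autonomous model with reduced curves $\bar\gamma_j$ has this form, after a choice of complement to $\langle\hat F,\hat G\rangle$.

Let $d\hat x,d\hat t$ be the conservation laws given by $\chi^1,\chi^2$. By Lemma 5, every pair of conservation laws arises in this way. Define
$$\Gamma_u:V\to\hat V,\qquad \Gamma_u(v)=\big(\bar v,\alpha_{\chi^1}(v),\alpha_{\chi^2}(v)\big).$$
Then
$$\Gamma_u\gamma_j^{(m)}=\hat\gamma_j^{(m)}\quad(m<r_j),\qquad\Gamma_u(F\,dx+G\,dt)=\hat F\,d\hat x+\hat G\,d\hat t,$$
and $\Gamma_u$ induces the identity on $\bar V$. So $\hat W\ne0$ exactly when $\Gamma_u$ is invertible, and this happens exactly when $d\hat x\wedge d\hat t\ne0$. In that case $\hat h_i\circ\Gamma_u=h_i$, and therefore
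$$h_i(F)\,dx+h_i(G)\,dt=\hat h_i(\hat F)\,d\hat x+\hat h_i(\hat G)\,d\hat t .$$
Thus the speeds of the new model are those of the reciprocal transform. ∎

Apply Proposition 6 to a canonical model. By C(a), the new model has type $\hat s=s$, so it is canonical too. The uniqueness statement B(d) now gives C(b). ∎

With B(c), this also determines the orders that occur in a reciprocal class. They are the vectors $(s_i-d_i)$ obtained from the lifts $(\bar\gamma_j,\chi_j^1,\chi_j^2)$ that form a model.

### 5.3. Proof of (c)

A system with constant speeds has the integrals $u^i$ and $x+\lambda^it$. Passing to a commuting flow preserves (4), and hence its linear integrals. Reciprocal transformations preserve Darboux integrability by C(a). This proves one direction.

Conversely, take an autonomous model near $u_0$. Put $b_0=F$. Choose a basis $b_1,\dots,b_N$ of $V$ such that, at $u_0$ and for each $a$, the $n$ ratios $h_i(b_a)/h_i(b_{a-1})$ are nonzero and distinct. This is possible because the $h_i(u_0)$ are independent, so each $b_a$ only has to avoid finitely many proper subspaces.

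For $a=1,\dots,N$, perform the following steps. At the start of round $a$, the first vector of the model is $b_{a-1}$.

1. Replace the second vector by $b_a$. By B(b), this is a passage to a commuting flow.
2. Replace the $b_a$-component of each $\gamma_j$ by its Taylor polynomial of degree $r_j-1$ at $u_0^j$. This preserves the frame at $u_0$ and the reduced curves. By Proposition 6, it is a reciprocal transformation near $u_0$.
3. Interchange the two vectors. This is the reciprocal transformation $x\leftrightarrow t$.

After $N$ rounds, $\gamma_j^{(r_j)}=0$ for all $j$. By (14), all $\beta_{ij}$ vanish, and hence so do all $a_{ij}$. Any distinct constants then solve (4), so one more passage to a commuting flow gives constant speeds. Every step is reversible, which completes the proof. ∎
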